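\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\saw}[1]{\langle#1\rangle}
\newcommand{\ssum}{\sideset{}{^*}\sum}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Schoenberg's conjecture]{Schoenberg's conjecture for billiard motions in the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1976 Schoenberg asked which billiard motion in the $n$-dimensional cube
stays farthest from the centre in the $\ell_p$-norm, and conjectured that it is
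the so-called lucky shot. We prove the conjecture for the Euclidean norm in
every dimension, and extend it from lines to flats. For finite $p\neq2$ we show
that it holds in all sufficiently large dimensions if $p\geq3$, and fails in
infinitely many dimensions if $1\leq p<3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n$ be a positive integer. A billiard motion in the cube $[0,1]^n$ is called
\emph{nontrivial} if no component of its velocity vanishes. We write $\nm u$ for
the distance from $u\in\RR$ to $\ZZ$. Unfolding the reflections shows that the
$j$-th coordinate of the ball is at distance $\nm{x_j+a_jt}$ from $\frac12$ at
time $t$, where $x_j\in\RR$ and $a_j\neq0$. We therefore identify the motion with
the line $x+\RR a$, and call the $a_j$ its \emph{speeds}. For $1\leq p<\infty$ its
$\ell_p$-distance from the centre of the cube is
$$
d_p(x,a)=\inf_{t\in\RR}\Bigl(\sum_{j=1}^n\nm{x_j+a_jt}^p\Bigr)^{1/p},
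$$
and $d_\infty$ is defined similarly. Schoenberg \cite{Sch76a} posed the problem of
finding the supremum $\rho_n(p)$ of $d_p$ over all nontrivial motions. This is the
radius of the largest open central $\ell_p$-ball that such a motion can avoid. The
problem is the inhomogeneous form of Cusick's view-obstruction problem
\cite{Cus73}, and it is related to the lonely runner problem and to covering radii
(see \cite{HM17,PS24}).

A motion is a \emph{lucky shot} if all $|a_j|$ are equal and the numbers
$\operatorname{sign}(a_j)x_j$ are equally spaced modulo $1$. Its distance from the
centre is
$$
\rho_n^*(p)=\nm{s^*}_p,\qquad s^*=\Bigl(\frac{n+1-2j}{2n}\Bigr)_{1\leq j\leq n}.
$$

\noindent
{\bf Schoenberg's conjecture.}
{\it The lucky shot is extremal, that is, $\rho_n(p)=\rho_n^*(p)$. In particular}
$$
\rho_n(2)=\sqrt{\frac n{12}-\frac1{12n}}.
$$

Schoenberg \cite{Sch76b} settled the case $p=\infty$. Dumir, Hans-Gill and Wilker
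studied the Euclidean case and generalized the problem to flats of higher
dimension \cite{DHW93,DHW96a,DHW96b}. To our knowledge, the Euclidean conjecture
was known only in small dimensions.\footnote{Our account of
\cite{Sch76a,DHW96a,DHW96b} is from memory. They are cited for attribution, and no
proof below depends on them.} For motions whose speeds are all equal, the
conjecture is a case of the polarization theorem of Hardin, Kendall and Saff
\cite{HKS13}. The real problem is thus whether unequal speeds can do better.

We first solve the Euclidean problem, for flats of every dimension. The case $k=1$
below is the conjecture for $p=2$.

\begin{theorem}\label{th:euclid}
Let $1\leq k\leq n$, and write $n=n_1+\dots+n_k$ with positive integers $n_i$
differing by at most one. Let $V\subset\RR^n$ be a $k$-dimensional subspace
contained in no coordinate hyperplane. Then for every $x\in\RR^n$
$$
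\dist(x+V,\ZZ^n)^2\leq\frac1{12}\sum_{i=1}^k\Bigl(n_i-\frac1{n_i}\Bigr).
$$
Equality holds if and only if, after a permutation of the coordinates, $x+V$ is a
product of lucky shots in $\RR^{n_1},\dots,\RR^{n_k}$.
\end{theorem}

For the other norms the answer changes at $p=3$.

\begin{theorem}\label{th:false}
We have $\rho_n(p)>\rho_n^*(p)$ in each of the following cases:
\begin{itemize}
\item[(a)] $p=1$, and $n\geq13$ is odd;
\item[(b)] $1<p<2$, and $n$ is odd and sufficiently large in terms of $p$;
\item[(c)] $2<p<3$, and $n$ is even and sufficiently large in terms of $p$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:true}
Let $3\leq p<\infty$. There is an $n_0(p)$ such that $\rho_n(p)=\rho_n^*(p)$ for all
$n\geq n_0(p)$, and the lucky shots are then the only extremal motions.
\end{theorem}

\begin{corollary}
Let $1\leq p<\infty$. Schoenberg's conjecture holds for the $\ell_p$-norm in all
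sufficiently large dimensions if and only if $p=2$ or $p\geq3$.
\end{corollary}

We do not compute $n_0(p)$, and the dimensions $n<n_0(p)$ remain open for $p\geq3$.

All three theorems concern the amount $\delta$ by which the minimum of
$\sum_j\nm{x_j+a_jt}^p$ falls below its mean. For the lucky shot and $p>1$, this
amount is asymptotic to a multiple of $1/n$. When $p=2$ it can be estimated
exactly. When $p\neq2$ we meet two difficulties.

(I) The lucky shot has very close competitors. One can split the coordinates into
a few groups of almost equal size, with speeds inversely proportional to the
sizes, at a cost of only $O(n^{-3})$ in $\delta$. On the other hand, the singularity
of $|s|^p$ at $0$ contributes a term of order $n^{-p}$, whose sign depends on the
parities of the sizes. For $p<3$ this term can be made to win, which gives the
counterexamples.

(II) For $p\geq3$ we consequently have to estimate $\delta$ up to $o(n^{-3})$, with no
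prior control of the speeds. We bound $\delta$ from below by the area between a
convex curve and a circumscribed polygon. A first use of this bound shows that the
speeds of a good motion are almost equal. A Fourier argument then shows that their
spread is at least of order $1/n$ unless they are exactly equal, and a second use of
the bound excludes such a spread.

The paper is arranged as follows. Section 2 contains the notation and three
lemmas. Theorems \ref{th:euclid}, \ref{th:false} and \ref{th:true} are proved in
Sections 3, 4 and 5.

\section{Periodic motions and sawtooth functions}

Let $e(u)=e^{2\pi iu}$, and let $\saw u\in[-\frac12,\frac12)$ be the representative of
$u$ modulo $1$. For fixed $p$ we put
$$
\varphi(s)=|s|^p,\qquad f(u)=\nm u^p,\qquad \bar f=\int_0^1f,\qquad
\kappa=2\varphi'(\half)=p\,2^{2-p}.
$$
The sign of a speed is irrelevant, since we may replace $(x_j,a_j)$ by $(-x_j,-a_j)$.

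\begin{lemma}\label{lem:rational}
If a subspace $V\subset\RR^n$ is not rational, there is a rational subspace
$V'\supsetneq V$ such that $x+V$ and $x+V'$ have the same distance from $\ZZ^n$ in
every norm. If the speeds of a nontrivial motion are not commensurable, there is a
nontrivial motion $(x,a')$ with commensurable speeds, not all of the same absolute
value, such that $d_p(x,a)\leq d_p(x,a')$.
\end{lemma}

\begin{proof}
By Kronecker's theorem the closure of $V+\ZZ^n$ is $V'+\ZZ^n$ for a rational subspace
$V'\supset V$. For $V=\RR a$ we have $\dim V'\geq2$, and we take a sufficiently general
rational vector $a'\in V'$.
\end{proof}

Suppose that the speeds are positive and commensurable, so that the motion is
periodic. We write $\EE$ for the mean over a period. A \emph{kink} of the $j$-th
coordinate is a time $t$ with $x_j+a_jt\in\frac12+\ZZ$. We list the kinks of all
coordinates, with multiplicity, as $\dots\leq c_0\leq c_1\leq\cdots$, and denote by $v_i$
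the speed of the coordinate to which $c_i$ belongs. The symbol $\sum^*$ means the sum
over the indices $i$ of one period, divided by the length of the period. The $j$-th
coordinate has $a_j$ kinks per unit time, so for any function $\Psi$
\begin{equation}\label{eq:count}
\ssum\Psi(v_i)=\sum_{j=1}^na_j\Psi(a_j).
\end{equation}
In particular $\sum^*1/v_i=n$, and each coordinate contributes $1$ to this sum.

\begin{lemma}\label{lem:saw}
Let $a_1,\dots,a_n$ be nonzero and commensurable, and $Y(t)=\sum_ja_j\saw{x_j+a_jt}$.
Then
$$
\EE Y^2\geq\frac1{12n}\sum_ja_j^2,
$$
and equality implies that the motion is a lucky shot.
\end{lemma}

\begin{proof}
We may assume $a_j>0$. The function $Y$ has slope $w=\sum a_j^2$ and drops by $v_i$ at
$c_i$, simultaneous drops being performed one after another. If it drops from
$z_i+v_i/2$ to $z_i-v_i/2$, then $Y^3/3$ drops by $v_iz_i^2+v_i^3/12$. Since $Y^3/3$ is
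periodic,
$$
w\,\EE Y^2=\ssum\Bigl(v_iz_i^2+\frac{v_i^3}{12}\Bigr)\geq\frac1{12}\sum_ja_j^4
\geq\frac{w^2}{12n}.
$$
In the case of equality all speeds agree and all $z_i$ vanish, so the kinks are
equally spaced.
\end{proof}

For $m\geq1$ we define the even $1$-periodic function
\begin{equation}\label{eq:gm}
g_m(u)=\sum_{h=0}^{m-1}f\Bigl(\frac12+\frac{u+h}m\Bigr)
=m\sum_{k\in\ZZ}(-1)^{mk}\hat f(mk)e(ku).
\end{equation}
Thus $g_m(t-c)$ is the contribution to $\sum_jf(x_j+a_jt)$ of $m$ equally spaced
coordinates of speed $1/m$. The function $g_n$ is convex on $[0,1]$ and symmetric about
$\frac12$. Hence the lucky shot has $d_p^p=g_n(\frac12)=\rho_n^*(p)^p$, as stated in the
introduction.

The next lemma is a special case of \cite[Theorem 1]{HKS13}. We include a short proof.

\begin{lemma}\label{lem:equal}
Let $1<p<\infty$. If all $|a_j|$ are equal, then $d_p(x,a)\leq\rho_n^*(p)$, with equality
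only for lucky shots.
\end{lemma}

\begin{proof}
We may take $a=\mathbf 1=(1,\dots,1)$. Let $s$ be a vector of least Euclidean length in
$x+\RR\mathbf 1+\ZZ^n$. Then $\sum s_j=0$. For a set $J$ of $m$ indices with indicator
vector $\mathbf 1_J$, the vector $s-\mathbf 1_J+\frac mn\mathbf 1$ is not shorter than $s$.
This means
$$
\sum_{j\in J}s_j\leq\frac{m(n-m)}{2n}=s_1^*+\dots+s_m^*.
$$
So $s$ is majorized by $s^*$, and is a convex combination of permutations of $s^*$. By
strict convexity $\nm s_p\leq\nm{s^*}_p$, with equality only if $s$ is a permutation of
$s^*$.
\end{proof}

\section{Proof of Theorem \ref{th:euclid}}

Put $\sigma(n,k)=\sum_i1/n_i$, so that the asserted bound is $(n-\sigma(n,k))/12$. The
number $\sigma(n,k)$ is the least value of $\sum_i1/m_i$ over positive integers
$m_1,\dots,m_k$ with sum at most $n$, and it is attained only by the permutations of
$(n_i)$. Merging two parts shows that $\sigma(n,k)<\sigma(n,k+1)$. By Lemma
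\ref{lem:rational} it suffices to treat rational $V$; for all other $V$ the inequality is
then strict.

Let $P$ be the orthogonal projection onto $V$, and $e_1,\dots,e_n$ the standard basis.
By assumption $Pe_j\neq0$. We divide the indices into classes according to the line
spanned by $Pe_j$. For each class $C$ we choose a unit vector $u_C$ and write
$Pe_j=a_ju_C$ for $j\in C$. With $w_C=\sum_{j\in C}a_j^2$ we have
$\sum_Cw_Cu_Cu_C^{T}=P$, and therefore
\begin{equation}\label{eq:w}
0<w_C\leq1,\qquad\sum_Cw_C=k.
\end{equation}

Let $y$ be uniformly distributed on the torus $V/(V\cap\ZZ^n)$, and put
$s_j=\saw{x_j+y_j}$. Each $s_j$ is uniform on $[-\frac12,\frac12)$. The vector $s-Ps$ lies
in $x+V+\ZZ^n$, so
$$
\dist(x+V,\ZZ^n)^2\leq\EE|s-Ps|^2=\frac n{12}-\EE|Ps|^2.
$$
We have $Ps=\sum_CY_Cu_C$ with $Y_C=\sum_{j\in C}a_js_j$. Since $y_j=a_j(y,u_C)$ for
$j\in C$, the variable $Y_C$ is a function of a single primitive character of the torus.
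The characters of two different classes are linearly independent, and so they are
independent random variables. As $\EE Y_C=0$, Lemma \ref{lem:saw} and \eqref{eq:w} give
$$
12\,\EE|Ps|^2=12\sum_C\EE Y_C^2\geq\sum_C\frac{w_C}{|C|}
\geq\sum_{\text{$k$ largest classes}}\frac1{|C|}\geq\sigma(n,k).
$$
This proves the inequality.

Suppose that equality holds. Then there are exactly $k$ classes, of sizes
$n_1,\dots,n_k$, and all $w_C=1$. The $u_C$ are therefore an orthonormal basis of $V$, and
$u_C=\sum_{j\in C}a_je_j$. Hence $x+V$ is a product of $k$ lines, each of which is a lucky
shot by Lemma \ref{lem:saw}. Conversely, squared distances add in a product, and
$\rho_m^*(2)^2=(m-1/m)/12$. \qed

\section{Proof of Theorem \ref{th:false}}

\begin{proof}[Proof of part \textup{(a)}]
Let $p=1$ and $T(u)=\nm{u+\frac12}-\frac14$. Then $T(u+\frac12)=-T(u)$ and
$|T|\leq\frac14$. Here $\hat f(k)=-1/(\pi k)^2$ for odd $k$, and $\hat f(k)=0$ for even
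$k\neq0$. By \eqref{eq:gm}, $g_2=\frac12$, and $g_m=m/4+T/m$ for odd $m$. In particular
$\rho_n^*(1)=n/4-1/(4n)$ for odd $n$.

Let $m_1,m_2,m_3$ be odd with sum at most $n$, and suppose that
$1/m_2+1/m_3-1/m_1=1/N$. Adding $(n-m_1-m_2-m_3)/2$ copies of $g_2$ to
$g_{m_1}(t+\frac12)+g_{m_2}(t)+g_{m_3}(t)$, we obtain a nontrivial motion with
$$
\sum_j\nm{x_j+a_jt}=\frac n4+\frac{T(t)}N\geq\frac n4-\frac1{4N}.
$$
It beats the lucky shot if $N>n$. For $n=13$ we take $(3,5,5)$, with $N=15$. For
$15\leq n\leq21$ we take $(3,5,7)$, with $N=105$. Every odd $n\geq23$ satisfies
$5m-2\leq n\leq5m+6$ for some odd $m\geq5$, and we take $(m,2m-1,2m-1)$, with
$N=m(2m-1)>5m+6$.
\end{proof}

Now let $1<p<3$. The function $f$ is smooth away from $0$ and $\frac12$. We separate these
points by a smooth partition of unity, integrate by parts near $\frac12$, and use the
Fourier transform of $|u|^p$ near $0$ (see \cite{Lig58}). This gives
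$$
\hat f(k)=\frac{(-1)^k\kappa}{(2\pi k)^2}+\frac{\gamma_p}{|k|^{1+p}}+O(k^{-4}),\qquad
\gamma_p=-\frac{2\Gamma(p+1)\sin(\pi p/2)}{(2\pi)^{p+1}}.
$$
Let $B$ be the $1$-periodic function equal to $u^2-u+\frac16$ on $[0,1]$, and let
$Z(u)=\gamma_p\sum_{k\neq0}|k|^{-1-p}e(ku)$. The function $Z$ is continuously
differentiable. By \eqref{eq:gm}, uniformly in $u$,
\begin{equation}\label{eq:gmasym}
g_m(u)=m\bar f+\frac\kappa{2m}B(u)+m^{-p}Z\Bigl(u+\frac m2\Bigr)+O(m^{-3}).
\end{equation}
In particular
\begin{equation}\label{eq:luckyasym}
\rho_n^*(p)^p=n\bar f-\frac\kappa{24n}+n^{-p}Z\Bigl(\frac{n+1}2\Bigr)+O(n^{-3}).
\end{equation}
Since $Z(0)=2\gamma_p\zeta(1+p)$ and $Z(\frac12)=-(1-2^{-p})Z(0)$, we have
\begin{equation}\label{eq:signs}
Z(0)<Z(\half)\quad(1<p<2),\qquad Z(0)>Z(\half)\quad(2<p<3).
\end{equation}

\begin{lemma}\label{lem:groups}
Fix $1<p<3$ and $r\geq2$. If $n=m_1+\dots+m_r$ with integers $m_i=n/r+O(1)$, then
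$$
\rho_n(p)^p\geq n\bar f-\frac\kappa{24n}+n^{-p}\bar z-o(n^{-p}),\qquad
\bar z=\frac1r\sum_{i=1}^rZ\Bigl(\frac{rm_i+1}2\Bigr).
$$
\end{lemma}

\begin{proof}
We shall choose $c_1,\dots,c_r$ and use the motion with
$\sum_jf(x_j+a_jt)=G(t):=\sum_{i=1}^rg_{m_i}(t-c_i)$. By \eqref{eq:gmasym},
$G=n\bar f+Q+R+O(n^{-3})$, where
$$
Q(t)=\frac\kappa2\sum_{i=1}^r\frac{B(t-c_i)}{m_i},\qquad
R(t)=\sum_{i=1}^rm_i^{-p}Z\Bigl(t-c_i+\frac{m_i}2\Bigr).
$$
The function $Q$ has mean zero. Its second derivative is $\Lambda=\kappa\sum_i1/m_i$,
except that its slope drops by $\kappa/m_i$ at the points of $c_i+\ZZ$. The idea is to place
the $c_i$ so that the local minima of $Q$ compensate for the variation of $R$.

Extend $m_i$ periodically to $i\in\ZZ$. Put $\ell_i=\kappa/(\Lambda m_i)$, and define $t_i$
by $t_0=0$ and $t_i-t_{i-1}=\ell_i$. Then $t_{i+r}=t_i+1$ and $\ell_i=1/r+O(1/n)$. Let
$$
z_l=r^p\sum_{i=1}^rZ\Bigl(\frac{l-i+\frac12}r+\frac{m_i}2\Bigr),\qquad
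\widetilde Q(t)=\min_{l\in\ZZ}\Bigl(\frac\Lambda2(t-t_l)^2-n^{-p}z_l\Bigr).
$$
The identity $\sum_{l=1}^rZ(u+l/r)=r^{-p}Z(ru)$ shows that the mean of $z_1,\dots,z_r$ is
$\bar z$. We define $c_i$ as the point where the parabolas with indices $i-1$ and $i$
cross. Since $\Lambda\asymp1/n$ and $p>1$, we have $c_i=(i-\frac12)/r+o(1)$, and the $l$-th
parabola is the lowest one on $[c_l,c_{l+1}]$. The slope of $\widetilde Q$ drops by
$\Lambda\ell_i=\kappa/m_i$ at $c_i$. Hence $Q=\widetilde Q-\int_0^1\widetilde Q$, and
$$
\int_0^1\widetilde Q=\frac\Lambda{24}\sum_{i=1}^r\ell_i^3-n^{-p}\bar z+o(n^{-p})
=\frac\kappa{24n}-n^{-p}\bar z+o(n^{-p}).
$$
In the last step we used $\Lambda=\kappa r^2n^{-1}(1+O(n^{-2}))$ and
$\sum\ell_i^3=r^{-2}(1+O(n^{-2}))$, which follow from $\sum m_i=n$ and $\sum\ell_i=1$, and
also $p<3$.

On $[c_l,c_{l+1}]$ we have $R(t)=n^{-p}\bigl(z_l+O(|t-t_l|)+o(1)\bigr)$, and so
$$
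\widetilde Q(t)+R(t)\geq\frac\Lambda2(t-t_l)^2-O(n^{-p}|t-t_l|)-o(n^{-p})
\geq-O(n^{1-2p})-o(n^{-p}).
$$
The right-hand side is $o(n^{-p})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of parts \textup{(b)} and \textup{(c)}]
For odd $n$ the coefficient of $n^{-p}$ in \eqref{eq:luckyasym} is $Z(0)$. Lemma
\ref{lem:groups} with $r=2$ and $m_{1,2}=(n\pm1)/2$ gives $\bar z=Z(\frac12)$. For even $n$
that coefficient is $Z(\frac12)$. We take $r=3$ and let $m_1=m_2$ be an odd integer nearest
to $n/3$. Then $m_3$ is even and $\bar z=\frac23Z(0)+\frac13Z(\frac12)$. Both parts now follow
from \eqref{eq:signs}.
\end{proof}

\section{Proof of Theorem \ref{th:true}}

We fix $p\geq3$; constants may depend on $p$. Let $f_2$ be the periodic extension of
$\varphi''$ from $[-\frac12,\frac12]$. It is nonnegative and Lipschitz, with mean $\kappa$ and
maximum $M=\varphi''(\frac12)$. Let $\Delta$ be the sum of the Dirac masses on $\frac12+\ZZ$,
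and put $\kappa_3=2\varphi'''(\frac12)$. As distributions,
$$
f''=f_2-\kappa\Delta,\qquad f_2''=\nu-\kappa_3\Delta,
$$
where $\nu$ is a \emph{nonnegative} periodic measure of mean $\kappa_3$. For $p>3$ it has the
integrable density $\varphi''''$. For $k\neq0$ we obtain
\begin{equation}\label{eq:fourier}
\hat f(k)=\frac{(-1)^k\kappa-\hat f_2(k)}{(2\pi k)^2},\qquad
\hat f_2(k)=\frac{(-1)^k\kappa_3-\hat\nu(k)}{(2\pi k)^2}.
\end{equation}
Note that $|\hat f_2(k)|<\kappa$, so that $|\hat f(k)|\asymp k^{-2}$ for all $k\neq0$.

Let $\delta^*=n\bar f-\rho_n^*(p)^p$. For $p>3$ we have $\hat\nu(k)\to0$, and \eqref{eq:gm}
and \eqref{eq:fourier} give
\begin{equation}\label{eq:dstar}
\delta^*=\frac\kappa{24n}-\frac{7\kappa_3}{5760\,n^3}+o(n^{-3}).
\end{equation}
For $p=3$ we have $\kappa=\frac32$ and $\kappa_3=12$. Summing cubes, we find that $\delta^*$
equals $\kappa/(24n)$ for even $n$, and $\kappa/(24n)-1/(32n^3)$ for odd $n$.

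Suppose that the theorem is false. By Lemmas \ref{lem:rational} and \ref{lem:equal}, for
infinitely many $n$ there is a motion with $d_p\geq\rho_n^*(p)$ whose speeds are positive,
commensurable and not all equal. All limits below are taken along these $n$. We rescale
time so that $\sum a_j^2=n$, and put
$$
G(t)=\sum_jf(x_j+a_jt),\qquad u=G-\min G,\qquad
\lambda(t)=\sum_ja_j^2f_2(x_j+a_jt).
$$
Then
\begin{equation}\label{eq:hyp}
\delta:=\EE u\leq\delta^*=\frac\kappa{24n}+O(n^{-3}).
\end{equation}
We have $0\leq\lambda\leq Mn$ and $\EE\lambda=\kappa n$, and $G''$ is $\lambda$ minus point
masses $\kappa v_i$ at the $c_i$. Thus $G(t+h)\leq G(t)+hG'(t\pm)+\frac12h^2\max\lambda$ for all
$h$, and minimizing over $h$ gives
\begin{equation}\label{eq:slope}
G'(t\pm)^2\leq2u(t)\max\lambda.
\end{equation}

Choose $H$ with $H''=\lambda$. It is strictly convex. The function $H-G$ is convex and
piecewise linear, so $H-G=\max_iL_i$, where $L_i$ is affine and agrees with $H-G$ on
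$[c_i,c_{i+1}]$, and the slopes satisfy $L_i'-L_{i-1}'=\kappa v_i$. Define $t_i$ by
$H'(t_i)=L_i'$. Let $I_i=[t_{i-1},t_i]$, and let $\ell_i$ be its length. Then
$$
\int_{I_i}\lambda=\kappa v_i,\qquad\ssum\ell_i=1.
$$
We write $\beta_i=v_i/(n\ell_i)$ for the mean of $\lambda/(\kappa n)$ on $I_i$.

\begin{lemma}\label{lem:polygon}
Let $J_i=\frac12\min_b\int_{I_i}(t-b)^2\lambda(t)\,dt$. Then $\delta\geq\sum^*J_i$. Moreover
\begin{align}
J_i&\geq\frac{\kappa^3v_i^3}{24M^2n^2},\label{eq:crude}\\
J_i&\geq\frac\kappa{24}v_i\ell_i^2+\frac12\int_{I_i}W\,d\lambda'
-\frac{\ell_i^5}{240\kappa v_i}\int_{I_i}\lambda'^2,\label{eq:fine}
\end{align}
where $W(t)=\frac1{12}(t-t_{i-1})^2(t_i-t)^2$ on $I_i$.
\end{lemma}

\begin{proof}
Each $L_i$ lies below the convex function $H-\min G$, and hence below its tangent line
$\widetilde L_i$ at $t_i$, which has the same slope. So
$u\geq H-\min G-\max_i\widetilde L_i$. On $I_i$ the maximum is that of $\widetilde L_{i-1}$
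and $\widetilde L_i$. If these lines cross at $b$, Taylor's formula shows that the integral
of the right-hand side over $I_i$ is $\frac12\int_{I_i}(t-b)^2\lambda$. This proves the first
assertion.

A mass $\kappa v_i$ with density at most $Mn$ has second moment at least
$(\kappa v_i)^3/(12M^2n^2)$ about any point, which is \eqref{eq:crude}.

For \eqref{eq:fine} we translate the midpoint of $I_i$ to $0$. Then
$W''=t^2-\ell_i^2/12$, and $W$ and $W'$ vanish at the endpoints. Hence
$$
2J_i=\int t^2\lambda-\frac1{\kappa v_i}\Bigl(\int t\lambda\Bigr)^2
=\frac{\kappa v_i\ell_i^2}{12}+\int W\,d\lambda'
-\frac1{\kappa v_i}\Bigl(\int\frac12\Bigl(\frac{\ell_i^2}4-t^2\Bigr)\lambda'\Bigr)^2.
$$
It remains to apply the Cauchy--Schwarz inequality to the last integral.
\end{proof}

On $I_i$ the function $W$ has maximum $\ell_i^4/192$ and mean $\ell_i^4/360$. By
\eqref{eq:count}, \eqref{eq:hyp} and \eqref{eq:crude},
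\begin{equation}\label{eq:fourth}
\sum_ja_j^4=O(n).
\end{equation}
Therefore $G$ and $\lambda$ are $O(n)$-Lipschitz. The measure $d\lambda'$ is the difference of
two nonnegative measures, coming from $\nu$ and from $\kappa_3\Delta$, and each has mean
$\kappa_3\sum a_j^4=O(n)$.

\begin{lemma}\label{lem:flat}
We have $\ell_i<2$ for all $i$. There is a constant $\varepsilon>0$ with the following
property: if we call $i$ \emph{flat} when $\min_{I_i}\lambda<\varepsilon n$, then
$\sum^*_{i\ \mathrm{flat}}\ell_i=O(n^{-2})$.
\end{lemma}

\begin{proof}
The speeds $a_j\geq\frac12$ contribute at least $3n/4$ to $\sum a_j^2$. So on any interval of
length $2$ we have $\int\lambda\geq\kappa\sum_{a_j\geq1/2}a_j\lfloor2a_j\rfloor\geq3\kappa n/4$.
As $v_i\leq\sqrt n$, this proves $\ell_i<2$. By \eqref{eq:fourth} and the Cauchy--Schwarz
inequality, the number of these speeds is at least $\alpha n$ for a constant $\alpha>0$.

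Let $\eta>0$ be a small constant. Among the numbers $\theta=\frac12\eta^{2h}$ with
$0\leq h<\lceil1/\eta\rceil$ there is one such that $[\eta^2\theta,\theta)$ contains at most
$\eta n$ speeds. Put $L=1/(\eta\theta)$. The mean of $f(x_j+a_jt)$ over $[\tau,\tau+L]$ is
$f(x_j+a_j\tau)+O(\eta)$ if $a_j<\eta^2\theta$, and is $\bar f+O(\eta)$ if $a_j\geq\theta$. Using
$u(t)\geq G(t)-G(\tau)$ and $f\leq f_2$, we obtain
$$
\frac1L\int_\tau^{\tau+L}u\geq\sum_{a_j\geq\theta}\bigl(\bar f-f(x_j+a_j\tau)\bigr)-O(\eta n)
\geq\alpha\bar fn-\frac{\lambda(\tau)}{\theta^2}-O(\eta n).
$$
We fix $\eta$ and then $\varepsilon$ so that the right-hand side is at least
$\alpha\bar fn/2$ whenever $\lambda(\tau)<\varepsilon n$. Then
$\int_{t-2}^{t+2+L}u\geq\alpha\bar fn$ for every $t$ in a flat interval. Since $L=O(1)$ and
$\EE u=O(1/n)$, the lemma follows by averaging over $t$.
\end{proof}

Let $K^2=2M^2/(\kappa\varepsilon)$. We call $i$ \emph{exceptional} if it is flat or $v_i>K$,
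and \emph{ordinary} otherwise.

\begin{lemma}\label{lem:first}
For large $n$ all speeds lie between two positive constants, and
$$
\ssum_{i\ \mathrm{exceptional}}1=O(1/n),\qquad\ssum(v_i^2-\beta_i)^2=O(1/n).
$$
\end{lemma}

\begin{proof}
Put
$$
R_i=\frac{24}\kappa J_i-\frac{2\ell_i}n+\frac1{n^2v_i}.
$$
By Lemma \ref{lem:polygon} and \eqref{eq:hyp}, $\sum^*R_i\leq24\delta/\kappa-1/n\leq O(n^{-3})$.
We bound $R_i$ from below in three cases.

If $i$ is flat, then $R_i\geq1/(n^2v_i)-2\ell_i/n$, and the terms $2\ell_i/n$ contribute
$O(n^{-3})$ in total by Lemma \ref{lem:flat}.

If $i$ is not flat, then $\ell_i\leq\kappa v_i/(\varepsilon n)$. If in addition $v_i>K$, then
\eqref{eq:crude} gives $R_i\geq1/(n^2v_i)$.

If $i$ is ordinary, then $\ell_i=O(1/n)$ and $\varepsilon/\kappa\leq\beta_i\leq M/\kappa$, and we use
\eqref{eq:fine}. Since $W=O(n^{-4})$ on $I_i$, its second term contributes at least
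$-O(n^{-3})$ in total. Its third term is $O(n\ell_i^5)=O(\ell_in^{-3})$. Its first term gives
\begin{equation}\label{eq:square}
v_i\ell_i^2-\frac{2\ell_i}n+\frac1{n^2v_i}=\frac1{n^2v_i}\Bigl(\frac{v_i^2}{\beta_i}-1\Bigr)^2.
\end{equation}

Altogether,
$$
\ssum_{i\ \mathrm{exceptional}}\frac1{v_i}
+\ssum_{i\ \mathrm{ordinary}}\frac1{v_i}\Bigl(\frac{v_i^2}{\beta_i}-1\Bigr)^2=O(1/n).
$$
Each coordinate contributes $1$ to $\sum^*1/v_i$. So each has a kink with ordinary index and
$v_i^2/\beta_i=1+o(1)$. This bounds all speeds above and below. Since
$\beta_i\leq M/\kappa$ for all $i$, the two estimates follow.
\end{proof}

\begin{lemma}\label{lem:close}
We have $\max_j|a_j-1|\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:first} and averaging, there is a time $\tau$ such that
$$
\int_{\tau-\sqrt n}^{\tau+\sqrt n}u+\sum_{|t_i-\tau|\leq\sqrt n}
\bigl((v_i^2-\beta_i)^2+\mathbf 1_{i\ \mathrm{exceptional}}\bigr)=O(n^{-1/2}).
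$$
Hence every $i$ with $|t_i-\tau|\leq\sqrt n$ is ordinary and satisfies $v_i^2=\beta_i+o(1)$. On
$[\tau-\sqrt n+2,\tau+\sqrt n-2]$ we therefore have $\lambda\geq\varepsilon n$. We also have
$u=O(\sqrt n)$ there, because $u$ is $O(n)$-Lipschitz, and so $G'(t\pm)=O(n^{3/4})$ by
\eqref{eq:slope}.

Let $|c_i-\tau|\leq\sqrt n/2$. The slope $L_i'$ lies between the one-sided derivatives of $H-G$
at $c_i$. Thus $H'(c_i)-H'(t_i)=O(n^{3/4})$, and $|c_i-t_i|=O(n^{-1/4})$. Since $\lambda/n$ is
$O(1)$-Lipschitz, we conclude that
\begin{equation}\label{eq:local}
v_i^2=\frac{\lambda(c_i)}{\kappa n}+o(1)\qquad\text{uniformly for }|c_i-\tau|\leq\sqrt n/2.
\end{equation}
For the same reason $\beta_{i+1}-\beta_i=o(1)$, and hence $v_{i+1}-v_i=o(1)$, in this range.
Every coordinate has a kink within bounded distance of $\tau$. So every number between
$\min a_j$ and $\max a_j$ is within $o(1)$ of a speed.

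Suppose that $\min a_j\to A$ and $\max a_j\to A''>A$ along a subsequence. Choose
$A'\in(A,A'')$ with $A'/A$ irrational, and two coordinates whose speeds tend to $A$ and $A'$.
Their kinks form arithmetic progressions with differences tending to $1/A$ and $1/A'$. Given
$\eta>0$, for large $n$ these progressions have terms within $\eta$ of each other and at
distance $O_\eta(1)$ from $\tau$. Then \eqref{eq:local} gives $A'^2-A^2=O(\eta)$, which is false
for small $\eta$. So $\max a_j-\min a_j\to0$, and the lemma follows from $\sum a_j^2=n$.
\end{proof}

We measure the spread of the speeds by
$$
S=\frac1n\sum_j(a_j^2-1)^2=\frac1n\ssum\frac{(v_i^2-1)^2}{v_i}.
$$
By Lemma \ref{lem:close}, $\sum_{j,j'}(a_j-a_{j'})^2=(\frac12+o(1))n^2S$, the sum being over
ordered pairs.

\begin{lemma}\label{lem:fourier}
We have $\max|\lambda-\kappa n|=o(n)$ and $\EE\lambda'^2=o(n^2)$. Moreover
$$
\ssum\frac{(\beta_i-1)^2}{v_i}=o(1/n),\qquad n^2S\geq2-o(1).
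$$
\end{lemma}

\begin{proof}
For each value $a$ of the speeds put $\mu_a(k)=\sum_{j:\,a_j=a}e(kx_j)$. Then
$$
G(t)=\sum_a\sum_k\hat f(k)\mu_a(k)e(kat),\qquad
\lambda(t)=\sum_a\sum_ka^2\hat f_2(k)\mu_a(k)e(kat).
$$
Let $a\neq a'$ be two speeds, and $a/a'=q/q'$ in lowest terms. The relation $ka=k'a'$ holds
exactly when $(k,k')=(hq',hq)$ with $h\in\ZZ$. From $|q-q'|\geq1$ we get
\begin{equation}\label{eq:height}
\frac1q\leq\frac{|a-a'|}a,\qquad\frac1{q'}\leq\frac{|a-a'|}{a'}.
\end{equation}
By Lemma \ref{lem:close}, $q$ and $q'$ tend to infinity uniformly. So for fixed $k\neq0$ and
large $n$, the coefficient of $G$ at the frequency $ka$ is $\hat f(k)\mu_a(k)$. Its modulus is at
most $\EE u=\delta$. Hence
\begin{equation}\label{eq:low}
\mu_a(k)=O_k(1/n)\qquad(k\neq0\text{ fixed}).
\end{equation}
There are at most $n$ values of $a$, and $\hat f_2(k)=O(k^{-2})$. For every fixed $k_0$ we
therefore have $|\lambda-\kappa n|\leq O_{k_0}(1)+O(n/k_0)$. This proves the first assertion. The
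second follows by integration by parts, since the total variation of $d\lambda'$ has mean $O(n)$.
By \eqref{eq:hyp} and \eqref{eq:slope} we also get
\begin{equation}\label{eq:upper}
\EE G'^2\leq(2+o(1))\kappa n\delta\leq\frac{\kappa^2}{12}+o(1).
\end{equation}

We next compute $\EE G'^2$ by Parseval's formula. By \eqref{eq:fourier} and \eqref{eq:height},
the covariance of the contributions of two coordinates with speeds $a\neq a'$ is at most
$$
aa'\sum_{h\neq0}\frac{\kappa^2+o(1)}{4\pi^2qq'h^2}\leq\frac{\kappa^2+o(1)}{12}(a-a')^2
$$
in absolute value. Thus
\begin{equation}\label{eq:parseval}
\sum_aa^2\sum_{k\neq0}(2\pi k)^2|\hat f(k)|^2|\mu_a(k)|^2
\leq\frac{\kappa^2}{12}+\Bigl(\frac{\kappa^2}{24}+o(1)\Bigr)n^2S+o(1).
\end{equation}
For each $a$, Lemma \ref{lem:saw} gives
$$
\sum_{k\neq0}\frac{|\mu_a(k)|^2}{(2\pi k)^2}
=\EE\Bigl(\sum_{j:\,a_j=a}\saw{x_j+at}\Bigr)^2\geq\frac1{12}.
$$
By \eqref{eq:low} any fixed range of $k$ contributes $o(1)$ to this sum, and
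$(2\pi k)^2|\hat f(k)|\to\kappa$ as $|k|\to\infty$. So each $a$ contributes at least
$\kappa^2/12-o(1)$ to the left-hand side of \eqref{eq:parseval}. There are at least two values of
$a$, whence $n^2S\geq2-o(1)$.

As $|\hat f(k)|\asymp k^{-2}$, \eqref{eq:parseval} also shows that
$\sum_a\sum_{k\neq0}|\mu_a(k)|^2/k^2=O(n^2S)$. We apply Parseval's formula to $\lambda$. The
covariance for speeds $a\neq a'$ is now $O((qq')^{-2})=O((a-a')^4)$, and these terms add up to
$o(n^2S)$. Splitting the remaining terms at a fixed $k_0$ and using \eqref{eq:low}, we find
$$
\EE(\lambda-\kappa n)^2\leq O_{k_0}(1/n)+O(n^2S/k_0^2)+o(n^2S).
$$
Hence $\EE(\lambda-\kappa n)^2=o(n^2S)$. By the first assertion, $\beta_i=1+o(1)$ and
$\ell_i=(1+o(1))/n$ uniformly. So Jensen's inequality gives
$$
\ssum\frac{(\beta_i-1)^2}{v_i}\leq2n\ssum\ell_i(\beta_i-1)^2
\leq2n\,\EE\Bigl(\frac\lambda{\kappa n}-1\Bigr)^2=o(nS).
$$
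Together with Lemma \ref{lem:first} this yields $nS\leq O(1/n)+o(nS)$. Thus $S=O(n^{-2})$, and the
remaining assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:true}]
We sum \eqref{eq:fine} once more, now knowing that $v_i$, $\beta_i$ and $n\ell_i$ tend to $1$
uniformly. By Lemma \ref{lem:fourier} and the triangle inequality,
$\sum^*(v_i^2-\beta_i)^2/v_i\geq(2-o(1))/n$. So \eqref{eq:square} gives
$$
\ssum v_i\ell_i^2\geq\frac1n+\frac{2-o(1)}{n^3}.
$$
The third terms of \eqref{eq:fine} add up to $O(n^{-5}\EE\lambda'^2)=o(n^{-3})$. In the second
terms, the part of $d\lambda'$ coming from $\kappa_3\Delta$ contributes at least
$$
-\frac12\kappa_3\sum_ja_j^4\cdot\max W=-\frac{\kappa_3+o(1)}{384\,n^3},
$$
and the part coming from $\nu$ is nonnegative.

If $p=3$, we conclude that
$$
\delta\geq\frac\kappa{24n}+\Bigl(\frac\kappa{12}-\frac{\kappa_3}{384}-o(1)\Bigr)n^{-3}
=\frac\kappa{24n}+\Bigl(\frac3{32}-o(1)\Bigr)n^{-3}>\delta^*.
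$$

If $p>3$, we also use the part coming from $\nu$. Let $\psi$ be a continuous periodic function
between $0$ and the density of $\nu$. Each $\psi(x_j+a_jt)$ varies by $o(1)$ on each $I_i$, and $W$
has mean $\ell_i^4/360$ there. So this part contributes at least
$(\int_0^1\psi-o(1))/(720n^3)$. We can take $\int_0^1\psi$ arbitrarily close to $\kappa_3$. Since
$\frac1{720}-\frac1{384}=-\frac7{5760}$, comparison with \eqref{eq:dstar} gives
$$
\delta\geq\delta^*+\Bigl(\frac\kappa{12}-o(1)\Bigr)n^{-3}>\delta^*.
$$
In both cases this contradicts \eqref{eq:hyp}.
\end{proof}

We close with two remarks and a question.

\begin{remark}
If $V$ is rational, the orthogonal projection of $\ZZ^n$ along $V$ is the dual of the lattice
$V^\perp\cap\ZZ^n$. Theorem \ref{th:euclid} says that, for $V$ in no coordinate hyperplane, its
covering radius is at most that of $A_{n_1-1}^*\oplus\dots\oplus A_{n_k-1}^*$.
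\end{remark}

\begin{remark}
Section 3 has a homogeneous counterpart in the theory of theta blocks of Gritsenko, Skoruppa and
Zagier \cite{GSZ19}. Let $V$ be rational and $x=(\frac12,\dots,\frac12)$. The terms of each $Y_C$ are
then positively correlated, so $\EE Y_C^2\geq w_C/12$ and $\dist(x+V,\ZZ^n)^2\leq(n-k)/12$. This is
the known fact that a holomorphic theta block in $k$ variables has weight at least the singular
weight $k/2$. There the extremal configurations are the root systems, by \cite{GSZ19} and a theorem
of Wang \cite{Wan23}.
\end{remark}

\begin{question}
Does Schoenberg's conjecture hold for all $n$ when $p\geq3$? Which motions are extremal when
$1\leq p<3$ and $p\neq2$?
\end{question}

\end{document}
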